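\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[A Short Proof of the Capparelli Double Series]{A Short Proof of the Andrews-Gordon Type Series for Capparelli's and G\"{o}llnitz-Gordon Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We give a short proof of the double series, due to Kanade and Russell and to Kur\c{s}ung\"{o}z,
that generates the partitions satisfying Capparelli's difference conditions.
When the lower bound on the parts is made a variable, the generating functions obey a single recurrence.
The series obey it term by term, because $uv+(1-u)v+(1-v)=1$.
The same argument gives Kur\c{s}ung\"{o}z's series for the G\"{o}llnitz-Gordon identities, and all of his variants.
\end{abstract}

\maketitle

\section{Introduction}
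\label{secIntro}

A partition of $n$ is a finite list of positive integers, its parts, whose sum is $n$.
We list the parts from the smallest to the largest, and we count the empty list as a partition of $0$.
In all generating functions below, $q$ marks the sum of the parts and $x$ marks their number.
As usual,
\begin{align*}
 (a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),
 \qquad
 (a_1,\ldots,a_r;q)_\infty=\prod_{i=1}^{r}\prod_{j\geq 0}(1-a_iq^j).
\end{align*}

The Rogers-Ramanujan identities concern partitions whose parts differ by at least two \cite{Andrews-book}.
If all parts are required to be at least $k$, the generating function is
\begin{align*}
 R_k=\sum_{n\geq 0}\frac{q^{n^2+(k-1)n}x^n}{(q;q)_n}.
\end{align*}
One classical way to see this is to ask whether $k$ is a part.
That gives the recurrence $R_k=R_{k+1}+xq^kR_{k+2}$,
which the series satisfies because $q^n+(1-q^n)=1$.
The purpose of this note is to show that Capparelli's partitions require only one more term.

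Call a partition a \emph{Capparelli partition} if any two successive parts differ by at least two,
and by at least four when their sum is not divisible by three.
The following identities were conjectured by Capparelli \cite{Capparelli-conj}.
For proofs, see \cite{Andrews-Capparelli, AAG, Tamba-Xie, Capparelli-proof}.

\begin{theorem}[Capparelli's identities]
\label{thmCapparelli}
 Let $r\in\{1,2\}$.
 The Capparelli partitions of $n$ with no part equal to $r$
 are as numerous as the partitions of $n$ into distinct parts $\not\equiv\pm r \pmod 6$.
\end{theorem}

Let $cp_r(n,m)$ count the Capparelli partitions of $n$ into $m$ parts, none equal to $r$.
Kanade and Russell \cite{KR} and Kur\c{s}ung\"{o}z \cite[Theorem 8]{K} independently proved that
\begin{align}
\label{eqMain}
 \sum_{m,n\geq 0}cp_1(n,m)q^nx^m
 =\sum_{n_1,n_2\geq 0}\frac{q^{2n_1^2+6n_1n_2+6n_2^2}\,x^{n_1+2n_2}}{(q;q)_{n_1}(q^3;q^3)_{n_2}},
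\end{align}
along with a companion for $cp_2(n,m)$.
Butorac, Ko\v{z}i\'{c} and Primc \cite{BKP} recently used \eqref{eqMain}
to establish a quasi-particle basis for a level three $A_2^{(2)}$-module.

Kur\c{s}ung\"{o}z's proof groups the parts into pairs and singletons, terms that we borrow from him.
It moves them away from a base partition, using four kinds of forward moves on pairs,
their four inverses, and rules for regrouping.
Berkovich and Uncu \cite{BU} treat the case $x=1$ with a bound on the largest part,
both by these moves and by a fourth order recurrence found with computer algebra.

The simplest earlier proof known to us is that of Kanade and Russell \cite[Section 7]{KR},
whose method goes back to Dousse and Lovejoy \cite{DL}.
They subtract a $3$-staircase, which leaves a jagged partition,
and translate the difference conditions into forbidden patterns.
They then find the maximal blocks for each residue modulo $3$,
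assemble the blocks into an infinite product,
simplify and expand that product, and put the staircase back.

The proof given here needs none of these constructions, and it quotes no $q$-series identity.
It consists of one three-term recurrence, read off from the smallest part,
and one comparison of summands.

The general technique is well established.
Andrews \cite{Andrews-Gordon} proved the Andrews-Gordon identities
by showing that a multiple series and a generating function obey the same equations.
Chern \cite{Chern} and K{\i}l{\i}\c{c} and Kur\c{s}ung\"{o}z \cite{KK}
use contiguous relations systematically for this purpose,
and the index shifts in our proof are relations of that kind.
Our recurrence is a smallest part counterpart of the largest part recurrences in \cite{Andrews-Capparelli, AAG}.
What we add is the observation that, if the linear terms of the exponent are taken to be
the least possible weights of a singleton and of a pair,
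then one family of series covers every lower bound on the parts and satisfies the recurrence term by term.
We have not found this argument in the literature.

Kur\c{s}ung\"{o}z also gave double series for the \emph{G\"{o}llnitz-Gordon partitions}.
In these, any two successive parts differ by at least two, and by at least three when they are not both odd.

\begin{theorem}[the G\"{o}llnitz-Gordon identities, \cite{Gollnitz, Gordon}]
\label{thmGG}
 Let $r\in\{1,3\}$.
 The G\"{o}llnitz-Gordon partitions of $n$ with all parts at least $r$
 are as numerous as the partitions of $n$ into parts $\equiv 4,\pm r\pmod 8$.
\end{theorem}

Section \ref{secCapparelli} proves \eqref{eqMain} and deduces the other Capparelli type series of \cite{K}.
Section \ref{secGG} does the same for the G\"{o}llnitz-Gordon type series.
Theorems \ref{thmCapparelli} and \ref{thmGG} are used only in section \ref{secCorollaries},
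which records the resulting sum-product identities.
Section \ref{secConclusion} raises two questions.

\section{Capparelli's Identities and Related Cases}
\label{secCapparelli}

In a Capparelli partition, two successive parts either differ by at least four or form one of the \emph{pairs}
\begin{align*}
 [3j-1,\,3j+1] \quad\textrm{or}\quad [3j,\,3j+3], \qquad j\geq 1.
\end{align*}
For $k\geq 1$, let $s_k$ be the least weight of a pair whose parts are at least $k$.
Explicitly, $s_{3j-2}=s_{3j-1}=6j$ and $s_{3j}=6j+3$.
Put $\varepsilon_k=1$ if some pair begins with $k$, that is, if $k\not\equiv 1\pmod 3$,
and put $\varepsilon_k=0$ otherwise.
Then
\begin{align}
\label{eqS}
 s_{k+1}=s_k+3\varepsilon_k, \qquad s_{k+3}=s_k+6.
\end{align}

\begin{theorem}
\label{thmMain}
 For $k\geq 1$, the generating function of the Capparelli partitions with all parts at least $k$ is
 \begin{align}
 \label{eqGeneral}
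  F_k=\sum_{n_1,n_2\geq 0}
  \frac{q^{4\binom{n_1}{2}+6n_1n_2+12\binom{n_2}{2}+kn_1+s_kn_2}\,x^{n_1+2n_2}}{(q;q)_{n_1}(q^3;q^3)_{n_2}}.
 \end{align}
 Since $s_2=6$, the case $k=2$ is \eqref{eqMain}.
\end{theorem}

\begin{proof}
 We show that both sides of \eqref{eqGeneral} satisfy
 \begin{align}
 \label{eqRec}
  F_k=F_{k+1}+xq^kF_{k+4}+\varepsilon_k\,x^2q^{s_k}F_{k+6}.
 \end{align}

 For the generating function, the three terms count the partitions that do not contain $k$,
 those that begin with $k$ but not with a pair,
 and those that begin with a pair starting at $k$.
 In the second case, $k$ is followed by an arbitrary Capparelli partition with parts at least $k+4$.
 In the third, the pair is followed by an arbitrary Capparelli partition with parts at least $k+6$.
 Indeed, the part after $[3j-1,3j+1]$ may be any integer $\geq 3j+5$,
 and the part after $[3j,3j+3]$ may be any integer $\geq 3j+6$.

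 For the series, write $T_k(n_1,n_2)$ for the summand, taken to be $0$ if an index is negative.
 Put $u=q^{n_1}$ and $v=q^{3\varepsilon_kn_2}$.
 By \eqref{eqS},
 \begin{align}
 \nonumber
  T_{k+1}(n_1,n_2) &= uv\;T_k(n_1,n_2), \\
 \label{eqTerms}
  xq^k\,T_{k+4}(n_1-1,n_2) &= (1-u)v\;T_k(n_1,n_2), \\
 \nonumber
  \varepsilon_k\,x^2q^{s_k}\,T_{k+6}(n_1,n_2-1) &= (1-v)\;T_k(n_1,n_2).
 \end{align}
 (The exponents are compared in full just after the proof.)
 The right hand sides add up to $T_k(n_1,n_2)$.
 Summing over $n_1,n_2\geq 0$ gives \eqref{eqRec}.

 Finally, both sides of \eqref{eqGeneral} are power series congruent to $1$ modulo $q^k$.
 So, for any fixed $N$, they agree modulo $q^N$ for all $k\geq N$.
 By \eqref{eqRec} and downward induction on $k$, they agree modulo $q^N$ for all $k\geq 1$.
 As $N$ is arbitrary, they are equal.
\end{proof}

Here is the arithmetic behind \eqref{eqTerms}.
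The first line is immediate from $s_{k+1}=s_k+3\varepsilon_k$.
In the other two, we use $s_{k+4}=s_k+3\varepsilon_k+6$ and $s_{k+6}=s_k+12$.
The exponent of $q$ in the numerator on the left exceeds that of $T_k(n_1,n_2)$ by, respectively,
\begin{align*}
 k-4(n_1-1)-6n_2+(4n_1-k-4)+(3\varepsilon_k+6)n_2 &= 3\varepsilon_kn_2, \\
 s_k-6n_1-12(n_2-1)+6n_1+(12n_2-s_k-12) &= 0.
\end{align*}
The denominators supply the factors $1-q^{n_1}$ and $1-q^{3n_2}$,
which vanish when the lowered index is negative.
Lastly, $\varepsilon_k(1-q^{3n_2})=1-v$ for either value of $\varepsilon_k$.

\medskip
{\bf Example: }
For $k=2$, the recurrence reads $F_2=F_3+xq^2F_6+x^2q^6F_8$.
The partitions counted by $cp_1(18,3)$ are $3+6+9$, $2+6+10$ and $2+4+12$, one for each term.
The coefficient of $x^3$ in \eqref{eqMain} is
\begin{align*}
 \frac{q^{18}}{(q;q)_3}+\frac{q^{14}}{(1-q)(1-q^3)},
\end{align*}
in which $q^{18}$ has coefficient $1+2=3$.

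\medskip
{\bf Remark: }
The proof also recovers the meaning given to the summation indices in \cite{K}.
Form disjoint pairs greedily from the smallest part on, and call the unpaired parts singletons.
Mark singletons by $y$ and pairs by $z$.
The proof is unchanged if $x$ and $x^2$ in \eqref{eqRec} and \eqref{eqTerms} become $y$ and $z$,
and $x^{n_1+2n_2}$ becomes $y^{n_1}z^{n_2}$.
Hence $T_k(n_1,n_2)$ generates the partitions with $n_1$ singletons and $n_2$ pairs.

\medskip
The remaining Capparelli type series \cite[Theorems 9--12]{K} need no separate argument.
Let $cp_0(n,m)$ count all Capparelli partitions of $n$ into $m$ parts.
For $r=1,2$, let $cp_{1-r}(n,m)$ be defined like $cp_0(n,m)$,
except that successive parts differing by two or three must have sum $\equiv r\pmod 3$.
(Here $1-r$ is a label, as in \cite{K}, and not a difference.)

\begin{cor}[cf.\ the second Capparelli identity]
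\label{corCapparelli}
 The generating functions of $cp_2$, $cp_0$, $cp_{1-1}$ and $cp_{1-2}$ are
 \begin{align*}
  \sum_{n_1,n_2\geq 0}\frac{q^{2n_1^2+6n_1n_2+6n_2^2}\,x^{n_1+2n_2}}{(q;q)_{n_1}(q^3;q^3)_{n_2}}\;w,
 \end{align*}
 where $w$ is, respectively,
 \begin{align*}
  q^{n_1+3n_2}(1+xq^{2n_1+3n_2+1}), \quad 1+xq^{3n_1+6n_2+1}, \quad q^{-n_1-2n_2}, \quad q^{-n_1-n_2}.
 \end{align*}
\end{cor}

\begin{proof}
 A part $1$ can be followed by exactly the integers $\geq 5$.
 So, the first two generating functions are $F_3+xqF_5$ and $F_2+xqF_5$.
 Adding $r$ to every part turns a sum $\equiv r$ of two parts into a sum $\equiv 0\pmod 3$.
 So, the last two are $F_2(x/q)$ and $F_3(x/q^2)$.
 Now apply Theorem \ref{thmMain} with $s_2=6$, $s_3=9$ and $s_5=12$.
\end{proof}

\section{G\"{o}llnitz-Gordon Identities and Related Cases}
\label{secGG}

In a G\"{o}llnitz-Gordon partition, two successive parts either differ by at least three
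or form a pair $[2j-1,2j+1]$.
Let $t_k$ be the least weight of such a pair with parts at least $k$, so that $t_{2j-2}=t_{2j-1}=4j$.
Put $\delta_k=1$ for odd $k$, and $\delta_k=0$ for even $k$.
Then $t_{k+1}=t_k+4\delta_k$ and $t_{k+2}=t_k+4$.

\begin{theorem}
\label{thmGGMain}
 For $k\geq 1$, the generating function of the G\"{o}llnitz-Gordon partitions with all parts at least $k$ is
 \begin{align*}
  G_k=\sum_{n_1,n_2\geq 0}
  \frac{q^{3\binom{n_1}{2}+4n_1n_2+8\binom{n_2}{2}+kn_1+t_kn_2}\,x^{n_1+2n_2}}{(q;q)_{n_1}(q^4;q^4)_{n_2}}.
 \end{align*}
\end{theorem}

\begin{proof}
 The part after a pair $[k,k+2]$ may be any integer $\geq k+4$.
 The same three cases as before therefore give
 \begin{align}
 \label{eqRecGG}
  G_k=G_{k+1}+xq^kG_{k+3}+\delta_k\,x^2q^{t_k}G_{k+4}.
 \end{align}
 Let $U_k(n_1,n_2)$ be the summand, taken to be $0$ if an index is negative.
 Put $u=q^{n_1}$ and $v=q^{4\delta_kn_2}$.
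 Since $t_{k+3}=t_k+4\delta_k+4$ and $t_{k+4}=t_k+8$,
 \begin{align*}
  U_{k+1}(n_1,n_2) &= uv\;U_k(n_1,n_2), \\
  xq^k\,U_{k+3}(n_1-1,n_2) &= (1-u)v\;U_k(n_1,n_2), \\
  \delta_k\,x^2q^{t_k}\,U_{k+4}(n_1,n_2-1) &= (1-v)\;U_k(n_1,n_2).
 \end{align*}
 Adding and summing, we see that the series satisfies \eqref{eqRecGG}.
 Both sides are congruent to $1$ modulo $q^k$, and downward induction finishes the proof as before.
\end{proof}

In the notation of \cite[Theorems 13--15]{K}, the functions $D_{2,2}$, $D^o_{2,1}$ and $D_{2,1}$
count the G\"{o}llnitz-Gordon partitions with parts at least $1$, $2$ and $3$, respectively.
The function $D^e_{2,2}$ is defined like $D_{2,2}$, with ``both even'' in place of ``both odd''.

\begin{cor}[cf.\ the G\"{o}llnitz-Gordon identities]
\label{corGG}
 The generating functions of $D_{2,2}$, $D_{2,1}$, $D^o_{2,1}$ and $D^e_{2,2}$ are
 \begin{align*}
  \sum_{n_1,n_2\geq 0}\frac{q^{(3n_1^2-n_1)/2+4n_1n_2+4n_2^2}\,x^{n_1+2n_2}}{(q;q)_{n_1}(q^4;q^4)_{n_2}}\;w,
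 \end{align*}
 where $w$ is, respectively,
 \begin{align*}
  1, \quad q^{2n_1+4n_2}, \quad q^{2n_1+4n_2}(1+xq^{2n_1+4n_2+2}), \quad q^{n_1+2n_2}(1+xq^{2n_1+4n_2+1}).
 \end{align*}
\end{cor}

\begin{proof}
 The first three are $G_1$, $G_3$ and $G_2=G_3+xq^2G_5$.
 Adding $1$ to every part shows that the fourth is $G_2(x/q)$.
 Apply Theorem \ref{thmGGMain} with $t_1=4$, $t_3=8$ and $t_5=12$.
\end{proof}

\section{The $q$-series Identities}
\label{secCorollaries}

Forgetting the number of parts, we recover the sum-product identities of \cite{KR, K}.

\begin{cor}
 With all sums taken over $n_1,n_2\geq 0$,
 \begin{align*}
  (-q^2,-q^3,-q^4,-q^6;q^6)_\infty
  &=\sum\frac{q^{2n_1^2+6n_1n_2+6n_2^2}}{(q;q)_{n_1}(q^3;q^3)_{n_2}}, \\
  (-q,-q^3,-q^5,-q^6;q^6)_\infty
  &=\sum\frac{q^{2n_1^2+6n_1n_2+6n_2^2+n_1+3n_2}(1+q^{2n_1+3n_2+1})}{(q;q)_{n_1}(q^3;q^3)_{n_2}}, \\
  \frac{1}{(q,q^4,q^7;q^8)_\infty}
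  &=\sum\frac{q^{(3n_1^2-n_1)/2+4n_1n_2+4n_2^2}}{(q;q)_{n_1}(q^4;q^4)_{n_2}}, \\
  \frac{1}{(q^3,q^4,q^5;q^8)_\infty}
  &=\sum\frac{q^{(3n_1^2+3n_1)/2+4n_1n_2+4n_2^2+4n_2}}{(q;q)_{n_1}(q^4;q^4)_{n_2}}.
 \end{align*}
\end{cor}

\begin{proof}
 Set $x=1$ in \eqref{eqMain} and in Corollaries \ref{corCapparelli} and \ref{corGG},
 and apply Theorems \ref{thmCapparelli} and \ref{thmGG}.
\end{proof}

\section{Further Work}
\label{secConclusion}

One recurrence suffices above because, once the first singleton or pair is removed,
the remaining parts are tied to it only through a lower bound.
It would be interesting to know which difference conditions at distance two or more
admit an equally short treatment.

The recurrence \eqref{eqRec} survives a bound on the largest part, as long as $k$ is not close to that bound.
One may ask whether \eqref{eqTerms} has a $q$-binomial version
that proves the finite double sums of \cite{BU} for the bounded generating functions in the same way.
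The terms near the bound would need separate care, and we have not pursued this.

\end{document}
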